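# Exact Logarithmic Corrections to the Thermodynamics of the Spin-1/2 Antiferromagnetic Heisenberg Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the thermodynamic Bethe ansatz equations of the spin-1/2 Heisenberg antiferromagnet at low temperature $T$, to all orders in the running coupling $g\sim1/\ln(J/T)$ and at any fixed ratio of field to temperature. The solution is built from one Schrödinger equation, and its error is bounded by a maximum principle. The $g^4$ and $g^5$ coefficients of the specific heat, previously estimated by fitting, are $99/64$ and $171/64$. Two further orders follow in closed form. The susceptibility is obtained through $g^5$, and its $g^3$ coefficient is $1/32$ rather than the accepted $3/32$.

---

The chain $\mathcal H=J\sum_i\mathbf S_i\cdot\mathbf S_{i+1}-h\sum_iS_i^z$, with $S=1/2$ and $J>0$, is the standard example of a critical system with a marginally irrelevant perturbation. We use $k_B=1$, $t=T/J$ and $\nu=h/(2\pi T)\ge0$. The free energy per spin is written
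$$f=J(\tfrac14-\ln2)-\frac{T^2}{3J}F .$$

The thermodynamic Bethe ansatz (TBA) [1] and the equivalent quantum transfer matrix equations [2] determine $f$ at every temperature. They are nonlinear, and their low-$t$ behavior has mostly been studied numerically or through field theory. This gave the leading logarithms in the susceptibility $\chi$ [3] and the specific heat $C$ [4]. Lukyanov [5] expressed them in a coupling $g$ defined by
$$\frac1g+\frac12\ln g=\ln\frac{t_0}t,\qquad t_0=\sqrt{\pi/2}\;e^{\gamma+1/4},\tag{1}$$
with $\gamma$ Euler's constant. He predicted $\pi^2J\chi=1+g/2+3g^3/32$ and $C=(2t/3)(1+3g^3/8)$, up to relative errors $O(g^4)$.

Klümper and Johnston [6] compared these formulas with very accurate numerical data and fitted the next two coefficients of $C$. The related finite-size corrections have also been studied numerically [7]. At $T=0$ the equations become linear and can be expanded systematically [8,9]. To our knowledge, no such expansion has been published for $T>0$.

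In this Letter we take the TBA equations as given and prove that their solution has a complete asymptotic expansion
$$F\sim\sum_{j\ge0}F_j(\nu)\,g^j\qquad(t\to0),\tag{2}$$
uniformly for bounded $\nu$. Each $F_j$ follows from a finite recursion. At $h=0$, $C/t$ and $\pi^2J\chi$ also have complete expansions, whose coefficients are rational polynomials in multiple zeta values. They begin
$$C=\frac{2t}3\Big[1+\frac38g^3+\frac{99}{64}g^4+\frac{171}{64}g^5+\frac{423+120\zeta(3)}{128}g^6+\frac{4761+19680\zeta(3)}{2048}g^7+O(g^8)\Big],\tag{3}$$
$$\pi^2J\chi=1+\frac g2+\frac{g^3}{32}+\frac{20\zeta(3)-5}{64}g^4+\frac{177+800\zeta(3)}{1536}g^5+O(g^6).\tag{4}$$

We also obtain the field dependence through third order. Let $\Psi(\nu)=\gamma+\mathrm{Re}\,(\Gamma'/\Gamma)(1+i\nu)$, and define $g_\nu$ by Eq. (1) with $t_0$ replaced by $t_0e^{-\Psi}$. Then
$$F=1+\frac38g_\nu^3+6\nu^2\Big[1+\frac{g_\nu}2+\Big(\frac1{32}+\frac{\nu\Psi'(\nu)}4\Big)g_\nu^3\Big]+O(g^4).\tag{5}$$
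Reference [5] has the constant $3/32$ in place of the inner parenthesis.

Our method rests on the correspondence between differential equations and integrable models [10]. The potential below deforms the one known for the Kondo problem [11], and the pole expansion that fixes it resembles Volin's at $T=0$ [8]. Deformed potentials [12] and the overlap of two TBA edges [13] have recently been used for Lee–Yang-type equations. The new ingredients here are a reflection condition that fixes the potential to all logarithmic orders, and a bound on the error.

### *Stability of the integral equations*

Put $B=\ln(\pi/t)$, $D=e^B/(2\cosh\theta)$, $\kappa=1/(2\pi\cosh\theta)$ and $\Lambda(x)=\ln(1+e^x)$. The TBA equations [1] are
$$L_n=\Lambda\big(-\delta_{n1}D+\kappa*(L_{n-1}+L_{n+1})\big),\qquad F=\frac3{\pi^2}\int DL_1\,d\theta,\tag{6}$$
for $n\ge1$, with $L_0=0$ and $L_n/n\to2\pi\nu$ uniformly in $\theta$. Throughout, $B$ is large and $\nu$ is bounded.

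Let $\ell_n=2\ln(\sinh n\pi\nu/\sinh\pi\nu)$. Since $\int\kappa=1/2$, the constants $\ell_n$ form a subsolution and the $\ell_{n+1}$ a supersolution. Monotone iteration gives a solution with $\ell_n\le L_n\le\ell_{n+1}$.

Suppose $\tilde L_n$ satisfies Eq. (6) for $n<M$ with error at most $\eta$. As $0<\Lambda'<1$, the numbers $d_n=\sup|L_n-\tilde L_n|$ obey $d_n\le\eta+(d_{n-1}+d_{n+1})/2$, with $d_0=0$. The discrete maximum principle gives
$$d_n\le\eta\,n(M-n)+n\,d_M/M.\tag{7}$$
Taking $\eta=0$ and $M\to\infty$ shows that the solution is unique.

Two further estimates allow Eq. (2) to be differentiated. First, fix $L_M=\ell_M$ and differentiate Eq. (6) $j$ times in $B$. For $n\ge2$, lower derivatives enter multiplied by $\Lambda^{(i)}=O(e^{-L_n})=O(n^{-2})$, $i\ge2$. For $n=1$, powers of $D$ are damped by $e^{-D}$. The Green function of the above difference inequality is at most $2\min(n,n')$. Induction on $j$ therefore gives $\partial_B^jL_n=O(n^\alpha)$ for every $\alpha>0$, uniformly in $M$ and $B$. Hence all $B$ derivatives of $F$ are bounded. By Landau's interpolation inequality, an expansion valid to all orders may then be differentiated termwise.

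Second, let $\Delta_n=[L_n(\nu)-L_n(0)]/\nu^2$. By convexity of $\Lambda$, adding $\ell_n(\nu)-\ell_n(0)$ to $L_n(0)$ gives a subsolution, and adding $\ell_{n+1}(\nu)-\ell_{n+1}(0)$ gives a supersolution. For $n\le M=\lfloor\nu^{-1/3}\rfloor$ it follows that $\Delta_n=\pi^2n^2/3+O(n)$, and
$$\Delta_n=(1-e^{-L_n(0)})\,\kappa*(\Delta_{n-1}+\Delta_{n+1})+O(\nu^2M^4).$$
The prefactor is at most $n(n+2)/(n+1)^2$, so $n(n+2)$ is a supersolution of the homogeneous equation. The values of $\Delta_2$ at $\nu$ and at any smaller field thus differ by $O(M^{-1}+\nu^2M^5)$. Consequently
$$[F(\nu)-F(0)]/\nu^2=6\pi^2J\chi+O(\nu^{1/3})\tag{8}$$
uniformly in $B$. The $F_j$ will be analytic in $\nu^2$. Choosing $\nu$ to be a high power of $g$ then shows that $\chi$ is given by the $\nu^2$ terms of Eq. (2).

### *Construction of the potential*

Consider
$$\psi''(y)=\big(e^{2\phi(y)-2\theta}-\nu^2\big)\psi(y).\tag{9}$$
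If $\phi=\xi+\ln\xi'$ and $r=1/\xi'$, the substitution $\psi=r^{1/2}\omega$ gives
$$\omega_{\xi\xi}=\big(e^{2(\xi-\theta)}+u\big)\omega,\qquad u=-\nu^2r^2-\tfrac12rr''+\tfrac14r'^2 .\tag{10}$$

Expand $u+\nu^2$ in powers of $x=\xi-\theta$ and treat it as a perturbation of $\omega=K_{i\nu}(e^x)$, iterating the Volterra equation from $x=+\infty$. Each term decays doubly exponentially to the right for $|\mathrm{Im}\,x|<\pi/2$. To the left, each term equals an exponential polynomial up to $O(e^x)$. These polynomials form a formal solution of $\omega_{\xi\xi}=u\omega$.

The leading term of that solution is $|\Gamma(1+i\nu)|\,\sigma(x_0-x)$, where $\sigma(x)=\sin(\nu x)/\nu$, $x_0=R_0(-\nu^2)$ and
$$R_0(p^2)=\ln2+\frac1{2p}\ln\frac{\Gamma(1+p)}{\Gamma(1-p)}=\ln2-\gamma-\frac{\zeta(3)}3p^2+O(p^4).$$
Following the simple zero $x_0$ order by order and solving for $\theta$, we obtain its position in the form
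$$\theta=\xi-R[u],\qquad R[u]=R_0(u)+R_1(u)u_\xi+\cdots.\tag{11}$$
The omitted terms contain at least two derivatives. All coefficients are real and analytic in $\nu^2$, being built from convergent Bessel integrals.

Now introduce a large parameter $a$, and set
$$z=y-a,\qquad A_+=\frac1{y-a},\qquad A_-=-\frac1{y+a},\qquad\epsilon=-\frac1{2a}.$$
Let $\mathcal A$ be the ring of formal series in $A_\pm$ and $\epsilon$, each of degree one. Since $A_+A_-=\epsilon(A_++A_-)$, every $w\in\mathcal A$ is a constant plus principal parts $w_\pm$, which are series in $A_\pm$ and $\epsilon$. We write $w_+=\sum_jw_jA_+^j$ and $\mathrm{Res}\,w=w_1$. The reflection $y\to-y$ exchanges $A_+$ and $A_-$.

We define $\xi\in y+\frac12\ln\frac{y-a}{y+a}+\mathcal A$ by two conditions:

(i) $\phi-\frac12\ln(y-a)$ has no pole at $y=a$.

(ii) $\Theta=\xi-R[u]$ is odd in $y$.

At each degree, $\ln\xi'$ and $R[u]$ involve only lower degrees of $\xi$. Condition (i) then fixes the principal part at $a$, and (ii) fixes the constant and the principal part at $-a$. So the solution exists and is unique, and
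$$\phi=y+x_0+\tfrac12\ln\frac{y-a}{y+a}+\rho,\qquad\rho=\rho_- .$$

### *Derivation of the free energy*

Truncate $\rho$ at a fixed degree $N$ and work in $\mathrm{Re}\,y\ge-a/2$. There $v=(y-a)/(y+a)$ satisfies $|v|\le3$. The function $P=e^{2\phi-2y}$ is real analytic in $v$, with $dP/dv=e^{2x_0}+O(1/a)$. Therefore $\mathrm{Im}\,P$ has the sign of $\mathrm{Im}\,y$. We fix $a$ by
$$e^B=2m,\qquad m=\int_{-a/2}^a|e^\phi|\,dy,\tag{12}$$
so that $B=a-\frac12\ln a+O(1)$.

Let $\psi(y;\theta)$ be the solution of Eq. (9) with
$$\psi\sim e^{(\theta-\phi)/2}\exp\Big(-\int_a^ye^{\phi-\theta}dy\Big)\tag{13}$$
as $\mathrm{Re}\,y\to\infty$, $|\mathrm{Im}(y-\theta)|\le\pi$. It is entire in $\theta$. We shall use the Liouville–Green bound [14]. Along a path from infinity on which the exponential grows in modulus, the relative error of Eq. (13) is $O(\int|(U+\nu^2)e^{\theta-\phi}dy|)$ as long as this integral is bounded. Here $U=\phi'^2/4-\phi''/2$.

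Let $2iW_n(\theta)$ be the Wronskian of $\psi(\theta-in\pi/2)$ and $\psi(\theta+in\pi/2)$. Equation (13) and the Plücker identity give
$$W_0=0,\qquad W_1=1,\qquad W_n(\theta+\tfrac{i\pi}2)W_n(\theta-\tfrac{i\pi}2)=1+W_{n-1}W_{n+1}.\tag{14}$$
To convert this into Eq. (6) we need the asymptotics of $W_n$, the absence of zeros, and reflection symmetry.

**Asymptotics.** Take $\mathrm{Re}\,\theta\ge-a/3$ and $\pi/2\le\mathrm{Im}\,\theta\le a^N$, and let $a$ and $|\theta-B|$ tend to infinity. Iterating $y\mapsto\theta-\frac12\ln P(y)$ gives a root $y_\theta$ of $\phi=\theta$, with $|y_\theta-a|\to\infty$ and $0\le\mathrm{Im}(\theta-y_\theta)\le\pi/2$.

Put $x=y-y_\theta$ on the line $\mathrm{Im}\,y=\mathrm{Im}\,\theta-\pi/4$. There $|\arg e^{\phi-\theta}|<\pi/4$, $U$ is bounded, and $|e^{\phi-\theta-x}|^{\pm1}=O(1+|x|)$. So Eq. (13) has uniform relative error $O(xe^{-x})$ for $\mathrm{Re}\,x\ge1$. At fixed $x$, both $e^{\phi-\theta}$ and $\int_{-a/2}^ye^{\phi-\theta}dy$ tend to $e^x$. Hence
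$$\hat\psi\equiv\exp(-ime^{-\theta})\,\psi\to\sqrt{2/\pi}\,K_{i\nu}(e^x).$$
To the left, $e^{2\phi-2\theta}$ decays exponentially and Gronwall's inequality gives $\hat\psi=O(1+|x|)$. At $\mathrm{Re}\,y=\mathrm{Re}\,\theta-a/8$ the Cauchy data of $\hat\psi$ are therefore those of $Q\,\sigma(\Phi-y)$, with
$$Q(\theta)=\sqrt{2/\pi}\,|\Gamma(1+i\nu)|+o(1),\qquad\Phi(\theta)=y_\theta+x_0+o(1).\tag{15}$$
The lower half-plane follows by conjugation.

On the vertical line through this matching point, $e^{2\phi-2\theta}=O(e^{-a/4})$, and all distances involved are polynomial in $a$. Wronskians may thus be computed from the free solutions, with relative error $O(e^{-a/5})$. Write $Q_j,\Phi_j$ for the values at $\theta+ij\pi/2$. For $n\ge2$, $|\mathrm{Im}\,\theta|\le\pi/2$ and large $|\theta-B|+n$, we find
$$\hat W_n\equiv W_n\exp\!\Big(-e^{B-\theta}\sin\frac{n\pi}2\Big)\simeq\frac{Q_nQ_{-n}}{2i}\,\sigma(\Phi_n-\Phi_{-n})=\frac{\sinh\nu\beta}{\sinh\pi\nu}\,[1+o(1)],\tag{16}$$
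with some $\beta\in[(n-1)\pi,n\pi]$.

**Absence of zeros.** Equation (16) excludes zeros of $W_n$ in the strip unless $|\theta-B|+n$ is bounded. In that region $W_n$ converges uniformly, as $a\to\infty$, to the corresponding Wronskian of
$$\psi_{xx}=\big[(x+\vartheta)e^{2x}-\nu^2\big]\psi,$$
where $\vartheta=\theta-B+\frac12\ln\pi$ and $z=x+\vartheta$. Equations (15) and (16) hold for this limit problem by the same proof, with the matching point at $-\infty$ and $\Phi$ measured in $z$.

At $\nu=0$, Green's identity gives $Q\ne0$ and $\mathrm{Im}(\vartheta-\Phi)>0$ for $\mathrm{Im}\,\vartheta>0$. On the line $\mathrm{Im}\,\vartheta=\pi/2$, the identity $W_1=1$ gives $\mathrm{Im}\,\Phi>0$. Above that line $\mathrm{Im}(\vartheta-\Phi)$ is harmonic and bounded, so it stays below $\pi/2$. Thus $\mathrm{Im}(\Phi_n-\Phi_{-n})>0$. It follows that $W_n$ has no zeros in the strip and is positive on the real axis.

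Now increase $\nu$. By Eq. (16), zeros cannot arrive from infinity or from large $n$. They cannot cross the boundary either, where Eq. (14) gives $|W_n|^2\ge1$. So none appear. For large $a$, then, $\ln\hat W_n$ is analytic and $O(n)$ in the half-strip $\mathrm{Re}\,\theta\ge-a/3$, for $2\le n\le M+1$ with $M=\lfloor a^{N/2}\rfloor$.

**Reflection symmetry.** For $|\mathrm{Re}\,\theta|\le a/3$, terms of degree $j$ are $O(a^{-j})$ near $y_\theta$. Form $r^{1/2}\omega$ from $\xi$ and the perturbation series, both truncated at degree $N$. On the part $|\mathrm{Re}\,x|\le\ln^2a$ of the line used above, this function solves Eq. (9) up to $a^{-N-1}$ times a power of $\ln a$. Its Wronskian with $\hat\psi$ is negligible at the right end, and is therefore $O(a^{-N})$ at the left end.

The two associated free solutions thus have the same zero to this accuracy. By Eq. (11), $\Theta(\Phi(\theta))=\theta+O(a^{-N})$. Condition (ii) then gives
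$$\Phi(-\bar\theta)=-\overline{\Phi(\theta)}+O(a^{-N}).$$
For real $\theta$ define $\hat L_n=\ln(1+W_nW_{n+2})$. Using Eqs. (14) and (16), and eliminating $Q$ through $W_1=1$, we have
$$e^{\hat L_n}\simeq\left|\frac{\sigma(\Phi_{n+2}-\bar\Phi_n)}{\sigma(\Phi_{n+2}-\Phi_n)}\right|^2.$$
Hence $\hat L_n(-\theta)=\hat L_n(\theta)+O(a^{-N})$ for $|\theta|\le a/3$.

**Comparison with the TBA.** Set $\tilde L_n(\theta)=\hat L_n(|\theta|)$. Cauchy's formula on the half-strip, with kernel $1/\sinh(\theta'-\theta)$, gives for $\theta\ge0$
$$\ln\hat W_n(\theta)=\int_{-a/3}^\infty\kappa(\theta-\theta')\hat L_{n-1}(\theta')\,d\theta'+O(ne^{-\theta-a/3}).\tag{17}$$
The right side is $\kappa*\tilde L_{n-1}+O(a^{-N})$. With $\hat W_1=1$ we also have $W_nW_{n+2}=\hat W_n\hat W_{n+2}\exp(-\delta_{n1}e^{B-\theta})$. Replacing $e^{B-|\theta|}$ by $D$ changes $\Lambda$ by $O(e^{-2B})$.

So $\tilde L_n$ satisfies Eq. (6) with $\eta=O(a^{-N})$. Equation (16) gives $d_M=O(\ln a)$, and Eq. (7) gives $d_2=O(a^{-N/3})$. The $n=1$ equation now yields
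$$F=\frac6{\pi^2}\int_0^\infty e^{B-\theta}\hat L_1\,d\theta+O(a^{-N/3}).$$

To evaluate this integral, take $n=2$ and $\theta=B-a/4$ in Eq. (17). It shows that $\ln W_2$ equals the integral times $e^{\theta-B}/\pi$, up to $O(e^{-3a/4})$.

We can also compute $W_2$ directly. Follow $\psi(\theta+i\pi)$ inward along $\mathrm{Im}\,y=\pi/2$, down along $\mathrm{Re}\,y=a-1$, and outward along $\mathrm{Im}\,y=-\pi/2$. The sign of $\mathrm{Im}\,P$ makes $\mathrm{Re}\int e^\phi dy$ monotonic on this path. One iteration of the Liouville–Green integral equation gives $W_2=1+e^\theta I+O(e^{-a/2})$, with $I$ defined below. Therefore
$$F=\frac{12}\pi\,mI+O(a^{-N/3}),\qquad I=\mathrm{f.p.}\!\int_a^\infty(U+\nu^2)e^{-\phi}dy,\tag{18}$$
where f.p. denotes the finite part.

By Watson's lemma, $mI$ and $B-a+\frac12\ln a$ have expansions in powers of $1/a$. Thus $1/a$ is a power series in $g$. Since $N$ is arbitrary, Eq. (2) is proved.

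### *Analytic study of low-$T$ behavior*

From here on all series are formal. Expand $e^\phi$ in terms $z^{j+1/2}e^z$ with $j\ge0$, and $(U+\nu^2)e^{-\phi}$ in terms $z^{l-1/2}e^{-z}$ with $l\ge-2$. A pair $(j,l)$ contributes $(-1)^j\Gamma(j+\frac32)\Gamma(l+\frac12)$ to $mI$.

Since $re^\phi$ is the formal primitive of $e^\phi$, the same pair contributes $(-1)^{j+l+1}\Gamma(j+\frac32)/\Gamma(\frac12-l)$ to $\mathrm{Res}\,r(U+\nu^2)$. The ratio is $-\pi$. The only exception is $(0,-2)$, which has coefficient $5/16$ and gives no residue. So $F=\frac52-12\,\mathrm{Res}\,r(U+\nu^2)$. With $rU=(1-r'^2)/(4r)+r''/2$ and $\mathrm{Res}(1/r)=\frac12$, this becomes
$$F=1+\mathrm{Res}\,\big(3r'^2/r-12\nu^2r\big).\tag{19}$$

**Third order at any field.** Through degree two, $\xi=\phi-\ln\phi'+\phi''$ and $r=1/\phi'+\phi''$, while $\phi''$ and $u_\xi$ are odd. Condition (ii) then requires that
$$\phi-x_0+\mu_1(\phi'-1)+\mu_2(\phi'-1)^2$$
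be odd, where $\mu_1=\nu\,dx_0/d\nu-1$ and $\mu_2=(1-\nu\Psi')/2$. We have used $d(\nu x_0)/d\nu=\ln2-\gamma+\Psi$. The solution is
$$\rho=-(\mu_1+\mu_2\epsilon)A_-+(\mu_1^2-\mu_2/2)A_-^2+\cdots.$$

Put $\tilde a=a-\mu_1$. The coefficients of $z,z^2,z^3$ in $\phi-\frac12\ln z$ are, up to $O(\tilde a^{-4})$,
$$k_1=1-\frac1{4\tilde a}+\frac{\mu_2}{4\tilde a^3},\qquad k_2=\frac1{16\tilde a^2},\qquad k_3=-\frac1{48\tilde a^3}.$$
Watson's lemma gives
$$-2\,\mathrm{Res}\,r=k_1^{-2}+3k_2k_1^{-4}-15k_3+\cdots=1+\frac1{2\tilde a}+\frac3{8\tilde a^2}+\frac{9-8\mu_2}{16\tilde a^3}+\cdots,$$
$$\ln(t_0/t)-\Psi=\tilde a-\tfrac12\ln\tilde a-\frac34+\frac3{8\tilde a}+\cdots.$$
Thus $\tilde a=1/g_\nu+3/4+O(g^2)$. Together with $\mathrm{Res}(r'^2/r)=1/(8a^3)+\cdots$, this proves Eq. (5).

**Higher orders.** Consider a variation that preserves (i). At fixed $z$, integration by parts gives $\delta e^\phi=c\,e^\phi+(Ze^\phi)'$, where $Z$ is, at each order in $\epsilon$, a polynomial vanishing at $z=0$. Integrating over $z<0$ shows that $c=\delta B$. Taking formal primitives and returning to fixed $y$, we obtain for $G=r\,\delta\xi$ the rule
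$$G-r\,\delta B\ \text{ is regular at }y=a\text{ and equals }-\delta a\text{ there.}\tag{20}$$
Moreover $\delta r=Gr'-rG'$, so Eq. (19) gives
$$\delta F=-6\,\mathrm{Res}\,G\,(r'''+4\nu^2r').\tag{21}$$
For even $w$ and $r$ the residues we need are
$$\langle w,r\rangle\equiv-\mathrm{Res}\,w_-(r_+'''+4\nu^2r_+')=\sum_{i,j}r_iw_j\frac{(i+j-1)!\,\epsilon^{i+j}}{(i-1)!\,(j-1)!}\big[(i+j)(i+j+1)\epsilon^2+4\nu^2\big].$$

Replace $R$ by $R_0(0)+\lambda[R-R_0(0)]$, so that $\lambda=1$ is the physical problem. We first solve $\lambda=0$, where $r$ is even and independent of $\nu$. Let a dot denote $d/dB$. Since $G=r\dot\xi$ is odd, Eqs. (20) and (21) give
$$G=r_+-r_-,\qquad\dot a=1+2r_-(a),\qquad\dot F=-12\langle r,r\rangle.$$
Write $r_j=-s_j/2^j$ and $\tau=1/(4a)$. The principal part of $\dot r=Gr'-rG'$ is
$$(1+2b_0)\,\tau^2\frac{ds_j}{d\tau}=-\sum_{l\ge1}(j+2l-1)\,b_l\,s_{j+l-1},\qquad b_l=-\sum_{j\ge1}\binom{j+l-1}{l}s_j(-\tau)^{j+l}.\tag{22}$$
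At $\tau=0$, the relation $r'+\phi'r=1$ gives $s_j=(2j-3)!!$. Equation (22) then yields
$$\begin{aligned}
s_1&=1+2\tau-2\tau^2+4\tau^3-22\tau^4+188\tau^5+\cdots,\\
s_2&=1+3\tau-6\tau^2+21\tau^3+\cdots,\qquad s_3=3+12\tau-33\tau^2+\cdots,\\
s_4&=15+75\tau+\cdots,\qquad s_5=105+\cdots.
\end{aligned}$$
Hence
$$\dot a=1+2\tau+2\tau^2-4\tau^3+14\tau^4+\cdots,$$
$$\dot F\big|_{\nu=0}=-288\tau^4\,(1-4\tau+40\tau^2-464\tau^3+6280\tau^4+\cdots).$$
Integrating, with the constants fixed by Eqs. (12) and (19), we get
$$F\big|_{\lambda=0}=1+24\tau^3-108\tau^4+720\tau^5-6576\tau^6+74448\tau^7+\cdots+6\nu^2s_1,\tag{23}$$
$$\ln(t_0/t)=a-\tfrac12\ln a+\tfrac14-\tfrac12\tau-\tfrac12\tau^2+\tfrac{17}6\tau^3+\cdots.$$
Comparison with Eq. (1) gives
$$\tau=-\frac\epsilon2=\frac g4+\frac{g^2}{16}+\frac{g^3}{64}-\frac{g^4}{128}-\frac{5g^5}{1024}+\cdots.\tag{24}$$

Now increase $\lambda$ at fixed $B$, counting $\nu$ as having degree one. Then $u+\nu^2$ has degree at least three. Through degree four, $R-R_0(0)$ equals $-\zeta(3)u/3+R_1(0)u_\xi$ plus a constant of order $\nu^4$. The change of $u$ with $\lambda$ has degree at least six. We may therefore take $r$ and $u$ at $\lambda=0$, where $u_\xi$ is odd and drops out of (ii).

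Rule (20) gives $G_+=0$, and (ii) gives $G_-=-\frac23\zeta(3)(ru)_-$ through degree four. From Eq. (10),
$$(ru)_+=\big[\nu^2(\tfrac32-3\epsilon)-\tfrac54\epsilon^3\big]A_+-\tfrac58\epsilon^2A_+^2+(\tfrac12-\epsilon)A_+^3+\tfrac5{16}A_+^4+\cdots.$$
Equation (21) now gives, through degree seven,
$$F-F\big|_{\lambda=0}=-4\zeta(3)\langle ru,r\rangle=\zeta(3)\big[60\epsilon^6+30\epsilon^7+\nu^2(30\epsilon^4-40\epsilon^5)+\nu^4(12\epsilon^2-24\epsilon^3)\big].\tag{25}$$

The $\nu^2$ terms of Eqs. (23)–(25) prove Eq. (4). At $h=0$ the same equations give
$$F=1+\frac38g^3-\frac9{64}g^4+\frac{27}{64}g^5+\frac{60\zeta(3)-63}{64}g^6+\frac{5553+2400\zeta(3)}{2048}g^7+O(g^8).$$
Equation (3) follows from $C=(t/3)(t\partial_t+1)(t\partial_t+2)F$ and $t\partial_tg=g^2/(1-g/2)$.

**Nature of the coefficients.** Treat all of $u$ in Eq. (10) as the perturbation, written as a Taylor series $\tilde u$ in $x-R_0(0)$. Put $\int e^{qx}\omega\,dx=2^{q-2}\Gamma(q/2)^2H(q)$. Then $H(\infty)=1$ and
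$$H(q)=H(q+2)+q^{-2}\,\tilde u\big(\partial_q+\gamma+(\Gamma'/\Gamma)(q/2)\big)H(q).$$
Iteration expresses the Laurent coefficients at $q=0$ through convergent nested harmonic sums, that is, multiple zeta values. The left asymptotics of $\omega$ is the residue at $q=0$. Hence the coefficients of $R-R_0(0)$ are rational polynomials in these values. The constant $R_0(0)$ is absorbed in $t_0$, and all later steps have rational coefficients. This proves the statement preceding Eq. (3).

### *Comparison with earlier results*

The coefficient $1/32$ has been obtained in two ways, from Eq. (5) and from Eq. (22). Two external checks are also available. Neither is used in the proof.

First, the $g_\nu^3$ coefficient inside the bracket of Eq. (5) tends to $9/32$ as $\nu\to\infty$, which should describe $T=0$. For spin 1/2, Liu's Wiener–Hopf solution [9] gives this bracket as $1+\alpha/2-\alpha^2/8+\alpha^3/8+\cdots$. Here $\alpha$ is twice his coupling $v$, and
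$$\frac1{g_\nu}+\frac12\ln g_\nu=\frac1\alpha+\frac12\ln\alpha+\frac14+\frac\alpha4+O(\alpha^3).$$
Eliminating $\alpha$ gives $1+g_\nu/2+9g_\nu^3/32$. This agrees with Eq. (5) and disagrees with Ref. [5]. The matching in Ref. [5] leaves this coefficient undetermined: multiplying its parameter $q$ by $1+c(1-\beta^2)^2$ changes the coefficient without changing the isotropic $g$.

Second, at $\lambda=0$ the function $U$ is even and rational,
$$U=\frac14+\frac E{y^2-a^2}+\frac{5a^2}{4(y^2-a^2)^2}.$$
This is an oblate spheroidal potential. The tabulated eigenvalue expansion [15], with $m=3/2$, $q=1/2$ and $|\gamma|=a/2$ in its notation, gives $E=\frac a2+\frac12+\frac\tau2-\tau^2+\frac52\tau^3+\cdots$. The large-$y$ limit of $r\dot\xi=r_+-r_-$ requires $s_1=2\dot E$, and this reproduces $s_1$ through $\tau^4$.

The corrected susceptibility is consistent with the accuracy reported in Ref. [6], where Lukyanov's $J\chi$ matched the data within $10^{-6}$ for $t\le5\times10^{-7}$. At that temperature $g=0.059$, and Eq. (4) lies below his expression by $0.9\times10^{-6}$.

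For the specific heat, the quantity fitted there by a straight line is, apart from the factor $2/3$,
$$1.5469+2.672\,g+4.43\,g^2+13.9\,g^3+\cdots.$$
Over the fitted range $0.017\le g\le0.046$ its chord is about $1.54+3.0\,g$. A linear fit thus gives the $g^4$ coefficient well but overestimates the $g^5$ coefficient.

In conclusion, all logarithmic corrections to the leading $T^2$ term in the free energy of the Heisenberg chain follow from one Schrödinger equation, whose potential is fixed by a regularity condition and a reflection condition. This determines the two coefficients fitted in Ref. [6], extends $C$ by two more orders, and corrects and extends $\chi$. The series are asymptotic. Their summation, and the corrections of relative order $t^2$, are not treated here.

---

[1] M. Gaudin, Phys. Rev. Lett. **26**, 1301 (1971); M. Takahashi, Prog. Theor. Phys. **46**, 401 (1971).

[2] A. Klümper, Z. Phys. B **91**, 507 (1993); A. Kuniba, K. Sakai, and J. Suzuki, Nucl. Phys. B **525**, 597 (1998); M. Takahashi, M. Shiroishi, and A. Klümper, J. Phys. A **34**, L187 (2001).

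[3] S. Eggert, I. Affleck, and M. Takahashi, Phys. Rev. Lett. **73**, 332 (1994).

[4] I. Affleck, D. Gepner, H. J. Schulz, and T. Ziman, J. Phys. A **22**, 511 (1989); A. Klümper, Eur. Phys. J. B **5**, 677 (1998).

[5] S. Lukyanov, Nucl. Phys. B **522**, 533 (1998), Eqs. (3.14)–(3.20).

[6] A. Klümper and D. C. Johnston, Phys. Rev. Lett. **84**, 4701 (2000); D. C. Johnston *et al.*, Phys. Rev. B **61**, 9558 (2000).

[7] B. Nickel, J. Phys. Commun. **1**, 055021 (2017).

[8] Al. B. Zamolodchikov, Int. J. Mod. Phys. A **10**, 1125 (1995); D. Volin, Phys. Rev. D **81**, 105008 (2010).

[9] Y. Liu, arXiv:2310.15134.

[10] P. Dorey and R. Tateo, J. Phys. A **32**, L419 (1999); V. V. Bazhanov, S. L. Lukyanov, and A. B. Zamolodchikov, J. Stat. Phys. **102**, 567 (2001).

[11] V. V. Bazhanov, S. L. Lukyanov, and A. M. Tsvelik, Phys. Rev. B **68**, 094427 (2003); S. L. Lukyanov and A. B. Zamolodchikov, J. Stat. Mech. P05003 (2004); D. Gaiotto, J. H. Lee, and J. Wu, arXiv:2003.06694.

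[12] S. K. Ashok, N. Primi, and R. Tateo, arXiv:2611.31417.

[13] Z. Bajnok, arXiv:2612.48427.

[14] F. W. J. Olver, *Asymptotics and Special Functions* (Academic, New York, 1974), Chap. 6.

[15] *NIST Digital Library of Mathematical Functions*, §30.9(ii).
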